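\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{cons}[prop]{Construction}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\wo}{\underline{w_0}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
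\newcommand{\std}{\mathbf{std}}
\DeclareMathOperator{\wt}{wt}

\title{Almost Every String Polytope Is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Fix a rational polytope. We prove that it is a face, lattice structure included, of the anticanonical string polytope of $\SL_n/B$ for all but an exponentially small proportion of the reduced decompositions of the longest word. For explicit decompositions the same holds for most partial flag varieties of the classical groups. Consequently every projective toric variety occurs as an orbit closure in the associated toric degenerations. Their Gorenstein index is typically divisible by any prescribed number, and it can grow exponentially with the rank.
\end{abstract}

\maketitle

\section*{Introduction}

To a dominant weight $\lambda$ and a reduced decomposition $\wo$ of the longest word of the Weyl group, Littelmann \cite{L} and Berenstein and Zelevinsky \cite{BZ} attach a {\em string polytope} $\Q_{\wo}(\lambda)$. Its lattice points index the crystal basis of $V(\lambda)$. By work of Caldero \cite{C} and of Alexeev and Brion \cite{AB}, it is also the polytope of a toric degeneration of a flag variety. For the anticanonical weight, the limit is Gorenstein precisely when the polytope has integral vertices. This is the condition needed for Batyrev's mirror construction \cite{B}.

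Alexeev and Brion conjectured that all string polytopes of $\SL_n$ are lattice polytopes \cite[Conjecture 5.8]{AB}. Steinert found counterexamples, beginning with $\SL_6$ \cite[Example 5.5]{S1}. He then settled the question for the standard decompositions of the classical groups, whose anticanonical string polytopes turn out to be reflexive \cite{S2}. The decompositions of type $\mathsf{A}$ that give back the Gelfand-Tsetlin polytope are classified in \cite{CKLP}.

This leaves open what happens for a general decomposition. One might expect the failure of integrality to be rare, or at least mild, since every string polytope resembles a lattice polytope in several ways. Its Ehrhart function is a polynomial, by Weyl's dimension formula. In the anticanonical case it has a single interior lattice point, and its polar dual is a lattice polytope \cite{S1}.

We will show that the failure is neither rare nor mild: the faces of a typical string polytope are subject to no restriction other than rationality.

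Call two rational polytopes \textbf{equivalent} if there are mutually inverse bijections between them, both given by affine maps with integer coefficients. Equivalent polytopes have the same vertex denominators, the same Ehrhart function and the same toric variety. A polytope is \textbf{similar} to $\PP$ if it is equivalent to a positive rational multiple of a polytope equivalent to $\PP$. Similar polytopes still have the same toric variety.

\begin{theorem}\label{thm:random}
Let $\PP$ be a rational polytope and let $D\geq 1$. There is a constant $c>0$ such that, for all large $n$, all but a proportion $e^{-cn}$ of the reduced decompositions $\wo$ for $\SL_n$ have the following two properties.
\begin{enumerate}
\item If $1\leq\langle\lambda,\alpha_i^\vee\rangle\leq D$ for all $i$, then $\Q_{\wo}(\lambda)$ has a face equivalent to $\PP$.
\item If $\lambda$ is any regular dominant weight, then $\Q_{\wo}(\lambda)$ has a face similar to $\PP$.
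\end{enumerate}
\end{theorem}

Part (i) applies to $\rho$ and to the anticanonical weight $2\rho$. Taking $\PP=\{\frac12\}$ shows that the conjecture of Alexeev and Brion fails for almost every decomposition.

For partial flag varieties we give explicit decompositions. Let $G$ be one of $\SL_n$, $\SO_{2n+1}$, $\Sp_{2n}$, $\SO_{2n}$. Consider a variety of flags of dimensions $d_1<\dots<d_l\leq n$, isotropic if $G\neq\SL_n$. Its \textbf{blocks} are the non-empty ones among the intervals $(0,d_1],(d_1,d_2],\dots,(d_l,n]$ of integers.

\begin{theorem}\label{thm:explicit}
For each of these groups there is a reduced decomposition $\wo^{\mathrm{univ}}$ with the following property. Let $\PP$ be a rational polytope and let $n$ be sufficiently large in terms of $\PP$. Then for every partial flag variety whose blocks have size at most $n-80\log_2n$, the anticanonical string polytope of $\wo^{\mathrm{univ}}$ has a face equivalent to $\PP$.

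For $\SL_n$, the decomposition $\wo^{\mathrm{univ}}$ differs from the standard one only in its first $O(\log^2n)$ letters.
\end{theorem}

This covers, for example, the Grassmannians $\mathrm{Gr}(k,n)$ with $k$ and $n-k$ at least $80\log_2n$. The last sentence of the theorem shows how unstable the integrality of the standard string polytopes is. In geometric terms we obtain the following.

\begin{theorem}\label{thm:toric}
Let $Y$ be a normal projective toric variety and let $m$ be a positive integer.
\begin{enumerate}
\item For all but an exponentially small proportion of the reduced decompositions, the anticanonical toric limit of $\SL_n/B$ contains $Y$ as an orbit closure and has Gorenstein index divisible by $m$. For large $n$ the same holds for the flag varieties and decompositions of Theorem \ref{thm:explicit}.
\item For large $n$ there is a reduced decomposition for $\SL_n$ such that the anticanonical toric limit of every partial flag variety with blocks of size at most $n/3$ has Gorenstein index at least $2^{n/80}$.
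\end{enumerate}
\end{theorem}

These are instances of Murphy's law in the sense of Vakil \cite{V}. The closest results known to us concern other polytopes. De Loera and McAllister showed that the {\em weight slices} of Gelfand-Tsetlin polytopes have vertices with unbounded denominators \cite{DM}. For the tensor product slices of type $\mathsf{G}_2$, the denominator is bounded in \cite{MM}. Rietsch and Williams found non-integral Newton-Okounkov bodies of Grassmannians \cite{RW}. Haase and Melnikov proved that every lattice polytope is a face of some reflexive polytope \cite{HM}. De Loera and Onn proved universality for three-way transportation polytopes \cite{DO}.

Our way of encoding a linear system by copies and sums goes back to Itai \cite{I} and is also the starting point of \cite{DO}. The matrix inequalities we use are those of \cite[Section 2.4]{BZ}. The probabilistic input is the pattern theorem of Angel, Gorin and Holroyd \cite{AGH}, who used it in a similar way to show that random sorting networks are not geometrically realizable. We do not classify the decompositions whose string polytopes are integral, and Theorem \ref{thm:random} is proved only for regular weights in type $\mathsf{A}$.

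The paper is organized as follows. In Section \ref{sec:faces} we recall string polytopes and show that certain subwords give faces. Section \ref{sec:matrix} exhibits a family of faces that consist of matrices. In Section \ref{sec:diagrams} we introduce {\em addition diagrams}, which draw any rational polytope inside such a matrix. Theorem \ref{thm:explicit} is proved in Section \ref{sec:universal}, Theorem \ref{thm:random} in Section \ref{sec:random} and Theorem \ref{thm:toric} in Section \ref{sec:toric}.

\section{String Polytopes and Their Faces}\label{sec:faces}

Let $G$ be a complex semisimple group. We write a reduced decomposition of the longest word as a sequence $\ii=(i_1,\dots,i_\ell)$. Let $B(\lambda)$ be the crystal of $V(\lambda)$, with highest element $b_\lambda$ and operators $e_i$, $f_i$. Let $\varepsilon_i(b)$ be the largest $t$ with $e_i^tb\neq0$. The \textbf{string} of $b\in B(\lambda)$ is the vector $t\in\ZZ^\ell$ given by
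\[ t_1=\varepsilon_{i_1}(b),\qquad t_2=\varepsilon_{i_2}(e_{i_1}^{t_1}b),\qquad\dots \]
This process always ends at $b_\lambda$.

By \cite[Section 1]{L} there is a rational polyhedral cone $\C_\ii\subseteq\RR^\ell_{\geq0}$, the \textbf{string cone}, with the following property. The strings of the elements of $B(\lambda)$ are exactly the lattice points of the \textbf{string polytope}
\begin{equation}\label{eq:string}
\Q_\ii(\lambda)=\Big\{t\in\C_\ii \;\Big|\; t_k\leq\Big\langle\lambda-\sum_{l>k}t_l\alpha_{i_l},\,\alpha_{i_k}^\vee\Big\rangle\text{ for all }k\Big\}.
\end{equation}
We call the displayed inequalities the \textbf{$\lambda$-inequalities}, and we use \eqref{eq:string} for real dominant weights as well. Exchanging two adjacent commuting letters of $\ii$ only exchanges two coordinates.

The following lemma makes the search for faces a local problem. Faces of this kind also appear in the degenerations of Richardson varieties in \cite{MG}.

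\begin{lemma}\label{lemma:subword}
Let $\ii=(\ii',\jj,\ii'')$, where $\jj$ is a reduced decomposition of the longest element $w_J$ of a standard parabolic subgroup $W_J$. Let $\lambda$ be dominant and integral, with restriction $\lambda|_J$ to the corresponding Levi subgroup. Then $\Q_\jj(\lambda|_J)$ is equivalent to a face of $\Q_\ii(\lambda)$.
\end{lemma}

\begin{proof}
Let $F$ be the face on which the coordinates of $\ii''$ vanish and the $\lambda$-inequalities of $\ii'$ are equalities. On $F$ the coordinates of $\ii'$ are integral affine functions of the coordinates of $\jj$. So it suffices to show that $F$ projects onto $\Q_\jj(\lambda|_J)$. Both polytopes are rational and scale with $\lambda$. It is therefore enough to compare their lattice points for every $\lambda$.

Let $B_J\subseteq B(\lambda)$ be the crystal of the Levi subgroup generated by $b_\lambda$. Suppose that the string of $b$ lies in $F$, and let $b'$ be the element reached after the steps of $\ii'$. The steps of $\ii''$ are trivial, so the steps of $\jj$ take $b'$ to $b_\lambda$. Hence $b'\in B_J$, and the $\jj$-part of the string lies in $\Q_\jj(\lambda|_J)$.

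Conversely, let $b'\in B_J$ have string $t$ with respect to $\jj$, and write $\ii'=(i_1,\dots,i_p)$. Put $b_p=b'$, and for $k=p,\dots,1$ put
\[ m_k=\langle\wt b_k,\alpha_{i_k}^\vee\rangle,\qquad b_{k-1}=f_{i_k}^{m_k}b_k. \]
We show by descending induction that these elements are defined, that $\varepsilon_{i_k}(b_k)=0$, and that $\wt b_k=s_{i_{k+1}}\cdots s_{i_p}\wt b'$.

Assume that $b_k$ is defined and has this weight. Then $\wt b_k+\alpha_{i_k}$ is conjugate under the Weyl group to $\wt b'+\beta$, where $\beta=s_{i_p}\cdots s_{i_{k+1}}\alpha_{i_k}$. As $(\ii',\jj)$ is reduced, both $\beta$ and $w_J\beta$ are positive roots. So $\beta$ involves a simple root outside $J$. But $\lambda-\wt b'$ involves only simple roots in $J$, and therefore $\wt b'+\beta$ is not a weight of $V(\lambda)$. Thus $\varepsilon_{i_k}(b_k)=0$. It follows that $m_k\geq0$, that $b_{k-1}\neq0$ has weight $s_{i_k}\wt b_k$, and that $\varepsilon_{i_k}(b_{k-1})=m_k$.

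The string of $b_0$ is now $(m_1,\dots,m_p,t,0,\dots,0)$, which lies in $F$.
\end{proof}

\section{Matrix Polytopes}\label{sec:matrix}

In this section $G=\SL_n$. We write dominant weights as $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$, up to a common shift. For $a+b=n$ define the word
\[ \bg(a,b)=(b,b-1,\dots,1,\;\; b+1,b,\dots,2,\;\;\dots,\;\; a+b-1,\dots,a+1,a). \]
We read its wiring diagram from right to left and number the wires from the top at the right end. Call the first $a$ wires {\em rows} and the remaining $b$ wires {\em columns}. Row $p$ crosses column $q$ exactly once, at a letter $p+q-1$, and there are no other crossings. Row $p$ meets the columns in the order $1,\dots,b$. Column $q$ meets the rows in the order $a,\dots,1$.

Let $\jj$ and $\jj'$ be reduced decompositions of the longest words in the letters $1,\dots,b-1$ and $b+1,\dots,n-1$ respectively. Then $\ii=(\jj,\jj',\bg(a,b))$ is a reduced decomposition of the longest word of $S_n$. Let $t_{p,q}$ be the coordinate of the crossing of row $p$ with column $q$. By \cite[Sections 2.4 and 3.3]{BZ}, the cone $\C_\ii$ is the product of $\C_\jj$, of $\C_{\jj'}$, and of the cone of plane partitions
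\begin{equation}\label{eq:pp}
t_{p,q}\geq t_{p+1,q},\qquad t_{p,q+1}\geq t_{p,q},\qquad t_{a,1}\geq0.
\end{equation}

\begin{defi}
Put $\gamma_i=\lambda_i-\lambda_{i+1}$. The \textbf{matrix polytope} $\M_{a,b}(\lambda)$ consists of the non-negative real $a\times b$ matrices $M$ satisfying
\begin{align*}
\sum_{q'\leq q}M_{p,q'}-\sum_{q'<q}M_{p+1,q'}&\leq\gamma_p &&(1\leq p<a,\ 1\leq q\leq b), \tag{$R_{p,q}$}\\
\sum_{p'\geq p}M_{p',q+1}-\sum_{p'>p}M_{p',q}&\leq\gamma_{a+q} &&(1\leq p\leq a,\ 1\leq q<b), \tag{$C_{p,q}$}\\
M_{a,1}&\leq\gamma_a. \tag{$K$}
\end{align*}
For such a matrix let $\lambda^M\in\RR^b$ be the weight with $\lambda^M_q=\lambda_{a+q}+\sum_pM_{p,q}$.
\end{defi}

\begin{lemma}\label{lemma:matrix}
Let $\ii=(\jj,\jj',\bg(a,b))$. The face of $\Q_\ii(\lambda)$ on which the coordinates of $\jj'$ vanish is identified with
\[ \{(t,M)\mid M\in\M_{a,b}(\lambda),\ t\in\Q_\jj(\lambda^M)\} \]
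by a substitution which, like its inverse, is linear with integer coefficients in the coordinates and $\lambda$. Moreover, $\lambda^M$ is dominant for every $M\in\M_{a,b}(\lambda)$.
\end{lemma}

\begin{proof}
Label the wires just to the right of the $k$-th crossing, from top to bottom, by the entries of $\lambda-\sum_{l>k}t_l\alpha_{i_l}$. At the crossing of row $p$ and column $q$, let the row arrive from the right with label $y$ and the column with label $y'$. The $\lambda$-inequality of this crossing says that
\[ M_{p,q}:=y-y'-t_{p,q}\geq0. \]
To the left of the crossing, the upper position has label $y-t_{p,q}=y'+M_{p,q}$ and the lower one has label $y'+t_{p,q}=y-M_{p,q}$. The wires have exchanged positions. So the row has lost $M_{p,q}$ and the column has gained it. Therefore
\[ t_{p,q}=\lambda_p-\lambda_{a+q}-\sum_{q'\leq q}M_{p,q'}-\sum_{p'>p}M_{p',q}, \]
which is a unitriangular substitution. It turns the three families of inequalities \eqref{eq:pp} into $(R_{p,q})$, $(C_{p,q})$ and $(K)$.

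After the last crossing, the columns occupy the first $b$ positions and carry $\lambda^M$. The rows carry the labels $\lambda_p-\sum_qM_{p,q}$. These two weights are dominant, by $(C_{1,q})$ and $(R_{p,b})$ respectively. The remaining inequalities say that the coordinates of $\jj$ and $\jj'$ lie in the string polytopes of these two weights. The string polytope of a dominant weight contains $0$, so we may set the coordinates of $\jj'$ equal to zero.
\end{proof}

The standard decomposition is defined recursively by $\std_n=(\std_{n-1},\bg(1,n-1))$. Write $\jj^{+k}$ for the word obtained from $\jj$ by adding $k$ to every letter.

\begin{cons}
For $r\geq1$ and $n\geq4r$ we define reduced decompositions for $\SL_{2r}$, $\SL_{4r}$ and $\SL_n$ by
\begin{align*}
\uu_r&=(\std_r,\ \std_r^{+r},\ \bg(r,r)),\\
\vv_r&=(\uu_r,\ \std_{2r}^{+2r},\ \bg(2r,2r)),\\
\ii_{r,n}&=(\vv_r,\ \bg(1,4r),\ \bg(1,4r+1),\ \dots,\ \bg(1,n-1)).
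\end{align*}
The last word agrees with $\std_n$ except in its first $\binom{4r}{2}$ letters.
\end{cons}

The purpose of these words is to turn the numbers $\gamma_i$ into variables.

\begin{defi}
The \textbf{gap polytope} $\G_r(N)$ is the set of pairs $(\gamma,M)\in\RR^{2r-1}\times\RR_{\geq0}^{r\times r}$ that satisfy $\sum_i\gamma_i=N$ and all the inequalities $(R_{p,q})$, $(C_{p,q})$ and $(K)$ for $a=b=r$.
\end{defi}

Notice that $(R_{p,1})$, $(C_{r,q})$ and $(K)$ force all $\gamma_i$ to be non-negative.

\begin{prop}\label{prop:gap}
Let $n\geq6r$, let $\lambda$ be dominant and integral, and put $N=\lambda_{2r}-\lambda_{n+1-2r}$. Then $\G_r(N)$ is equivalent to a face of $\Q_{\ii_{r,n}}(\lambda)$.
\end{prop}

\begin{proof}
We pass to faces in three steps.

{\em Step 1.} For $a=1$ the matrix polytope is the box $0\leq M_{1,q}\leq\lambda_q-\lambda_{q+1}$. Fix $M$ at a vertex of this box. Lemma \ref{lemma:matrix} then shows that $\Q_\jj(\mu)$ is equivalent to a face of $\Q_{(\jj,\bg(1,b))}(\lambda)$ whenever $\mu_q\in\{\lambda_q,\lambda_{q+1}\}$ for all $q$.

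Put $\tau(q)=2r$ for $q\leq2r$ and $\tau(q)=n+1-2r$ for $q>2r$. For $4r\leq j\leq n$ and $1\leq q\leq j$, let $\iota(j,q)$ be the integer in $[q,q+n-j]$ closest to $\tau(q)$. Put $\lambda^{(j)}_q=\lambda_{\iota(j,q)}$, so that $\lambda^{(n)}=\lambda$.

If $\tau(q)\leq q+n-j$, then $\iota(j-1,q)=\iota(j,q)$. Otherwise $\tau(q+1)\geq\tau(q)\geq q+1+n-j$, and so $\iota(j-1,q)=q+1+n-j=\iota(j,q+1)$. We can therefore pass from each $\lambda^{(j)}$ to $\lambda^{(j-1)}$. Since $n\geq6r$, we have $\iota(4r,q)=\tau(q)$ for all $q\leq 4r$. After a shift, $\lambda^{(4r)}$ is the weight $N\omega_{2r}=(N,\dots,N,0,\dots,0)$. Hence $\Q_{\vv_r}(N\omega_{2r})$ is equivalent to a face.

{\em Step 2.} Put $k=2r$ and consider $\M_{k,k}(N\omega_k)$. Here $\gamma_k=N$ and all other $\gamma_i$ vanish. The inequalities $(R_{p,k-p})$ give $M_{p,q}=0$ for $p+q\leq k$, by descending induction on $p$. The inequalities $(C_{k+1-q,q})$ give $M_{p,q}=0$ for $p+q\geq k+2$, by ascending induction on $q$.

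Only the entries $x_q=M_{k+1-q,q}$ remain. For them the inequalities reduce to $N\geq x_1\geq\dots\geq x_k\geq0$, and the weight $(N\omega_k)^M$ equals $x$. Now impose $x_1=N$ and $x_k=0$. By Lemma \ref{lemma:matrix} we obtain a face equivalent to
\[ \{(t,x)\mid N=x_1\geq\dots\geq x_{2r}=0,\ t\in\Q_{\uu_r}(x)\}. \]

{\em Step 3.} Apply Lemma \ref{lemma:matrix} to $\uu_r$ with the variable weight $x$, and set the coordinates of both copies of $\std_r$ equal to zero. In the variables $\gamma_i=x_i-x_{i+1}$, the resulting face is $\G_r(N)$.
\end{proof}

\begin{ex}
Take $r=2$ and let $M_{1,2}$ be the only non-zero entry. The inequalities become $M_{1,2}\leq\gamma_1$, $0\leq\gamma_2$ and $M_{1,2}\leq\gamma_3$. Making all three of them equalities gives a vertex of $\G_2(N)$ with $M_{1,2}=N/2$. So a single matrix entry already produces a half-integral vertex.
\end{ex}

\section{Addition Diagrams}\label{sec:diagrams}

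We will now see that gap polytopes can carry out arbitrary linear computations. The row inequalities will copy variables, and the column inequalities will add them.

\begin{defi}
An \textbf{addition scheme} consists of variables $x_1,\dots,x_d$ and a finite list of {\em instructions}, such that every variable occurs in some instruction. Each instruction has one {\em output} $x_c$ and at most two {\em inputs}. The inputs are distinct variables with indices smaller than $c$.

An instruction with at least one input imposes the equation that its output is the sum of its inputs. An instruction without inputs imposes nothing and is called a {\em marker}. A variable may be the output of several instructions.

The \textbf{cone} $\mathcal{K}\subseteq\RR^d_{\geq0}$ of the scheme is the set of non-negative solutions of these equations. The \textbf{degree} is the linear form
\[ \deg x=\sum_{j=1}^dx_j+\sum_{\text{instructions}}(\text{output}). \]
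\end{defi}

\begin{cons}
Consider a scheme with $s$ instructions, and let $r\geq6s$. Its \textbf{addition diagram} is a set of cells in an $r\times r$ grid, with one cell for each occurrence of a variable in an instruction.

The output of the $e$-th instruction goes into column $3e-1$, and its inputs go into column $3e$. All other columns stay empty.

Every cell gets a row of its own. Starting from the top, we first list the cells of $x_1$, ordered so that each lies strictly to the left of the one above it. This is possible because a variable occurs at most once in each instruction. We then leave one row empty, treat $x_2$ in the same way, leave one row empty, and so on.

There are at most $3s$ cells and at most $3s$ variables, so the diagram fits. The first column and the last row are empty, and every output lies lower than the inputs of its instruction.
\end{cons}

\begin{ex}\label{ex:seven}
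The scheme with the two instructions $x_2=x_1$ and $x_3=x_1+x_2$ has the following diagram, where further empty rows and columns are omitted.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\phantom{x_1}& & &\phantom{x_1}& &x_1\\\hline
& &x_1& & & \\\hline
& & & & & \\\hline
& & & & &x_2\\\hline
&x_2& & & & \\\hline
& & & & & \\\hline
& & & &x_3& \\\hline
& & & & & \\\hline
\end{array}
\]
Its cone is the ray through $(1,1,2)$, on which $\deg x=7x_1$. The next proposition therefore gives a vertex with $x_1=N/7$.
\end{ex}

\begin{prop}\label{prop:diagram}
Consider an addition scheme with $s$ instructions, and let $r\geq6s$. Then $\{x\in\mathcal{K}\mid\deg x=N\}$ is equivalent to a face of $\G_r(N)$.
\end{prop}

\begin{proof}
First set $M_{p,q}=0$ for all cells outside the diagram. For each $\gamma_i$ we now turn one or two of the inequalities that bound it into equalities. In each case we check that these imply the other inequalities for $\gamma_i$.

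Consider $\gamma_p$ with $1\leq p<r$.
\begin{enumerate}[label=(\alph*)]
\item Row $p$ is empty. The left side of $(R_{p,q})$ is at most $0$, and it is $0$ for $q=1$. We make $(R_{p,1})$ an equality, so $\gamma_p=0$.
\item Row $p$ has an entry $y$ and row $p+1$ is empty. The left side is $0$ or $y$, and it is $y$ for $q=r$. We make $(R_{p,r})$ an equality, so $\gamma_p=y$.
\item Rows $p$ and $p+1$ have entries $y$ and $y'$. They belong to the same variable, and $y'$ lies strictly to the left of $y$. The left side is $0$, $-y'$ or $y-y'$. It is $0$ for $q=1$ and $y-y'$ for $q=r$. We make both $(R_{p,1})$ and $(R_{p,r})$ equalities. This says that $\gamma_p=0$ and $y=y'$.
\end{enumerate}
Next consider $\gamma_{r+q}$ with $1\leq q<r$.
\begin{enumerate}[label=(\alph*),start=4]
\item Column $q+1$ is empty. The left side of $(C_{p,q})$ is at most $0$, and it is $0$ for $p=r$. We make $(C_{r,q})$ an equality, so $\gamma_{r+q}=0$.
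\item Column $q+1$ contains an output $z$. Then column $q$ is empty. The left side is $0$ or $z$, and it is $z$ for $p=1$. We make $(C_{1,q})$ an equality, so $\gamma_{r+q}=z$.
\item Column $q+1$ contains inputs, with sum $y$. Then column $q$ contains the output $z$, in a row $p_0$ below all the inputs. For $p\geq p_0$ the left side is $0$. For $p<p_0$ it is at most $y-z$, with equality for $p=1$. We make both $(C_{r,q})$ and $(C_{1,q})$ equalities. This says that $\gamma_{r+q}=0$ and $y=z$.
\end{enumerate}
Finally we make $(K)$ an equality, so $\gamma_r=M_{r,1}=0$.

Let $F$ be the resulting face. By (c), all cells of the variable $x_j$ carry the same non-negative number on $F$, which we again call $x_j$. By (f), the vector $x$ lies in $\mathcal{K}$. Case (b) occurs once for each variable and case (e) once for each instruction. Hence $\sum_i\gamma_i=\deg x$.

Conversely, every $x\in\mathcal{K}$ of degree $N$ determines a point of $F$ by these rules. Every entry of $M$ and every $\gamma_i$ is zero or one of the $x_j$, and every $x_j$ is an entry of $M$. So this bijection is an equivalence.
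\end{proof}

It remains to write down a scheme for a given polytope. We need to control both its degree and its length.

\begin{lemma}\label{lemma:scheme}
For every rational polytope $\PP$ there are integers $s_0$ and $N_0\geq2$ with the following properties.
\begin{enumerate}
\item There is a scheme with $s_0$ instructions for which $\{x\in\mathcal{K}\mid\deg x=N_0\}$ is equivalent to $\PP$.
\item For every integer $N\geq N_0$ there is a scheme with at most $s_0+5+3\log_2N$ instructions for which $\{x\in\mathcal{K}\mid\deg x=N\}$ is equivalent to $\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After an integral translation and the introduction of slack variables, we may assume that
\[ \PP=\{y\in\RR^m_{\geq0}\mid Ay=b,\ y_1+\dots+y_m=U\}, \]
where $A$ and $b$ are integral and $U$ is a positive integer. We start with the variables $y_1,\dots,y_m,h$ and the homogeneous equations $Ay=bh$ and $\sum_jy_j=Uh$. Write each equation as $\ell=\ell'$, where $\ell$ and $\ell'$ are non-zero linear forms with non-negative integer coefficients. If necessary, add $h$ to both sides.

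View $\ell$ as a sum of starting variables with repetitions. Introduce a new variable equal to the first summand. Then add the other summands one at a time, with a new variable for each partial sum. Do the same for $\ell'$. One more instruction, whose output is the variable for $\ell'$ and whose input is the variable for $\ell$, imposes $\ell=\ell'$.

Every new variable is a non-negative integer combination of $y$ and $h$. So its non-negativity is automatic, and $\{x\in\mathcal{K}\mid h=1\}$ is equivalent to $\PP$.

On $\mathcal{K}$ the degree has the form $\sum_jw_jy_j+w_0h$ with positive integers $w_j$. A marker with output $y_j$ raises $w_j$ by one. We can therefore arrange that $w_1=\dots=w_m=w$. Then $\deg x=N_0h$ on $\mathcal{K}$, with $N_0=wU+w_0\geq 2$.

(ii) Put $h_0=h$. For $0\leq i<L$, append two new variables and the two instructions
\[ h_i'=h_i,\qquad h_{i+1}=h_i+h_i'. \]
Then $h_i=2^ih$. Each of the two new variables is counted twice in the degree, so the $i$-th step raises the degree by $6\cdot2^ih$.

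Choose $L\geq0$ maximal with $N_0+6(2^L-1)\leq N$. Then $L\leq\log_2N$, and the remainder $N-N_0-6(2^L-1)$ is less than $6\cdot2^L$. Write it as $c_L2^L+\sum_{i<L}c_i2^i$ with $0\leq c_L\leq5$ and $c_i\in\{0,1\}$ for $i<L$. Add $c_i$ markers with output $h_i$ for every $i\leq L$. Now $\deg x=Nh$ on $\mathcal{K}$, and we have used at most $3L+5$ further instructions.
\end{proof}

\section{Universality of String Polytopes in the Classical Types}\label{sec:universal}

Combining the last two sections gives the statement from which our theorems will follow.

\begin{prop}\label{prop:main}
For every rational polytope $\PP$ there is a constant $C$ with the following property. Let $r\geq C$ and $n\geq6r$. Let $\lambda$ be a dominant integral weight of $\SL_n$, and put $N=\lambda_{2r}-\lambda_{n+1-2r}$.
\begin{enumerate}
\item If $N>0$, then $\Q_{\ii_{r,n}}(\lambda)$ has a face similar to $\PP$.
\item If $N\geq C$ and $r\geq C+18\log_2N$, then $\Q_{\ii_{r,n}}(\lambda)$ has a face equivalent to $\PP$.
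\end{enumerate}
\end{prop}

\begin{proof}
Take $C=\max\{6s_0+30,N_0\}$, with $s_0$ and $N_0$ as in Lemma \ref{lemma:scheme}. In each case the scheme from the corresponding part of that lemma has at most $r/6$ instructions. By Propositions \ref{prop:diagram} and \ref{prop:gap}, its slice of degree $N$ is equivalent to a face of $\Q_{\ii_{r,n}}(\lambda)$. In case (ii) this slice is equivalent to $\PP$. In case (i) it is $N/N_0$ times a polytope equivalent to $\PP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Put $r=\lfloor19\log_2n\rfloor$. We may assume that $n\geq6r$, and for smaller $n$ we choose $\wo^{\mathrm{univ}}$ arbitrarily. For $\SL_n$ let $\wo^{\mathrm{univ}}=\ii_{r,n}$. For the other groups let it be any reduced decomposition that begins with $\ii_{r,n}$, written in the simple roots $\epsilon_1-\epsilon_2,\dots,\epsilon_{n-1}-\epsilon_n$. By Lemma \ref{lemma:subword} it suffices to find $\PP$ in $\Q_{\ii_{r,n}}(\lambda_1,\dots,\lambda_n)$, where $\lambda=\sum_i\lambda_i\epsilon_i$ is the anticanonical weight.

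This weight is the sum of the positive roots outside the Levi subgroup, so it is constant on blocks. For $\SL_n$ its value on a block $(a,b]$ is $n-a-b$. For $\SO_{2n+1}$, $\Sp_{2n}$ and $\SO_{2n}$, its value on a block $(a,b]$ with $b\leq d_l$ is $2n-a-b+\delta$, where $\delta=0$, $1$ and $-1$ respectively. On $(d_l,n]$ its value is then $0$.

All blocks have size at most $n-4r+1$. So the positions $2r$ and $n+1-2r$ lie in different blocks $(a,b]$ and $(a',b']$. We have
\[ a\leq2r-1,\qquad b\leq a'\leq n-2r,\qquad b'\geq n+1-2r. \]
If $G\neq\SL_n$ and the second block is $(d_l,n]$, then $N=2n-a-b+\delta\geq n$. In all other cases $N=(a'-b)+(b'-a)\geq n-4r+2$. Hence
\begin{equation}\label{eq:N}
n-4r+2\leq N\leq2n+1.
\end{equation}
For large $n$ this gives $N\geq C$ and $r\geq C+18\log_2N$, so Proposition \ref{prop:main}(ii) applies. The last sentence of the theorem holds because $\binom{4r}{2}=O(\log^2n)$.
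\end{proof}

\section{Random Reduced Decompositions}\label{sec:random}

Let $\jj$ be a reduced decomposition for $\SL_k$ and let $\ii$ be one for $\SL_n$. We say that $\jj$ \textbf{occurs} in $\ii$ if there are a shift $a\geq0$ and a consecutive subword of $\ii$ whose letters in the range $[a,a+k]$ form exactly the word $\jj^{+a}$. In particular, the letters $a$ and $a+k$ do not appear in this subword.

We use the following consequence of the pattern theorem of Angel, Gorin and Holroyd \cite[Theorem 1]{AGH}. For every fixed $\jj$ there is a constant $c>0$ such that, for all large $n$, the word $\jj$ occurs in a uniformly random reduced decomposition for $\SL_n$ with probability at least $1-e^{-cn}$. (They prove the stronger statement that the number of disjoint occurrences is of order $n^2$.)

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $C$ be the constant of Proposition \ref{prop:main}. Choose $k$ so large that $r=\lfloor19\log_2k\rfloor$ satisfies
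\[ k\geq6r,\qquad k-4r+1\geq C,\qquad r\geq C+18\log_2(Dk), \]
and put $\jj=\ii_{r,k}$. This word depends only on $\PP$ and $D$.

Let $\mu$ be a regular dominant weight of $\SL_k$. Then $N=\mu_{2r}-\mu_{k+1-2r}$ is at least $k-4r+1$. So $\Q_\jj(\mu)$ has a face similar to $\PP$. If moreover $\mu_i-\mu_{i+1}\leq D$ for all $i$, then $N\leq Dk$, and $\Q_\jj(\mu)$ has a face equivalent to $\PP$.

By the pattern theorem, $\jj$ occurs in all but a proportion $e^{-cn}$ of the reduced decompositions for $\SL_n$. Consider such a decomposition and an occurrence with shift $a$. The other letters of the subword lie outside $[a,a+k]$, so they commute with all letters of $\jj^{+a}$. After commutation moves, which only permute coordinates, the decomposition has the form $(\ii',\jj^{+a},\ii'')$.

By Lemma \ref{lemma:subword}, the polytope $\Q_\jj(\lambda_{a+1},\dots,\lambda_{a+k})$ is equivalent to a face of $\Q_{\wo}(\lambda)$. The hypothesis on $\lambda$ in either part of the theorem passes to $\mu=(\lambda_{a+1},\dots,\lambda_{a+k})$. This proves both parts.
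\end{proof}

\section{Toric Degenerations}\label{sec:toric}

Let $\lambda$ be the anticanonical weight of a partial flag variety. By \cite[Section 3]{AB}, this variety degenerates to the toric variety of $\Q_{\wo}(\lambda)$. The limit is a $\mathbb{Q}$-Gorenstein Fano variety, and $\Q_{\wo}(\lambda)$ is the polytope of its anticanonical class. Its orbit closures are the toric varieties of the faces. Its Gorenstein index is the least positive integer $k$ such that $k\,\Q_{\wo}(\lambda)$ is a lattice polytope.

\begin{proof}[Proof of Theorem \ref{thm:toric}]
(i) Choose a lattice polytope $\PP_Y$ with toric variety $Y$, and put $\PP=\PP_Y\times\{\frac1m\}$. The toric variety of $\PP$ is again $Y$, and every vertex of $\PP$ has denominator $m$. Now apply Theorem \ref{thm:random}(i) with $D=2$ and $\lambda=2\rho$, and Theorem \ref{thm:explicit}.

(ii) Put $r=\lfloor n/6\rfloor$ and use the decomposition $\ii_{r,n}$. The blocks have size at most $n/3\leq n-4r+1$, so \eqref{eq:N} holds and $0<N\leq2n+1$.

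Put $L=\lfloor r/12\rfloor$. Consider the scheme that starts with a single variable $h_0$ and consists of the $2L$ instructions $h_i'=h_i$ and $h_{i+1}=h_i+h_i'$ for $0\leq i<L$. The case $L=1$ is Example \ref{ex:seven}. Its cone is a ray, on which the degree equals $(6\cdot2^L-5)h_0$. By Propositions \ref{prop:diagram} and \ref{prop:gap}, the string polytope has a vertex whose denominator is at least
\[ \frac{6\cdot2^L-5}{2n+1}. \]
Since $L\geq n/72-2$, this exceeds $2^{n/80}$ for large $n$.
\end{proof}

We end with two further consequences.

\begin{rem}
The homogeneous coordinate ring of the toric limit is the algebra of the semigroup of pairs $(k,t)$ with $t\in k\,\Q_{\wo}(\lambda)$ integral. Every generating set of this semigroup contains an element on the ray through each vertex. The degree of this element is divisible by the denominator of the vertex. So in the situation of Theorem \ref{thm:toric}(ii) the limit requires generators of degree at least $2^{n/80}$, although the anticanonical ring of the flag variety is generated in degree one.
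\end{rem}

\begin{rem}
Let $A$ be a matrix with entries $0$ and $1$ and no zero column, and let $\PP=\{y\geq0\mid Ay=(1,\dots,1)^T\}$. The lattice points of $\PP$ are the solutions of an exact cover problem. Here $U$ can be taken to be the number of columns, and the scheme of Lemma \ref{lemma:scheme}(i) and the number $N_0$ have polynomial size. It is therefore NP-hard to decide whether a face of a string polytope of $\SL_n$, given by its defining equalities, contains a lattice point.
\end{rem}

\end{document}
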